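\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{Convex excursion sets and the Euler characteristic approximation for Gaussian random fields with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth centered Gaussian field on $\R^N$ with stationary increments and $X(0)=0$, and let $A_u$ be the part of a compact rectangle $T$ on which $X\ge u$. Cheng and Xiao (2016) computed the mean Euler characteristic of $A_u$ and showed that it approximates $\P\{\sup_T X\ge u\}$ up to a super-exponentially small error. We give a short proof of their results. We construct one auxiliary Gaussian field, with maximal variance strictly below that of $X$, such that $X$ is strictly concave on the convex hull of $A_u$ whenever the auxiliary field stays below $u$. The error is then controlled by the first-moment Rice formula and the Borell--TIS inequality. The proof needs less nondegeneracy than the original one and gives an explicit error exponent.
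\end{abstract}

\section{Introduction}

Let $X=\{X(t),t\in\R^N\}$ be a smooth centered Gaussian field and let $T\subset\R^N$ be a compact rectangle. Write $A_u=\{t\in T:X(t)\ge u\}$ for the excursion set, $\varphi(A_u)$ for its Euler characteristic, and $\sigma_T^2=\max_{t\in T}\Var X(t)$. The expected Euler characteristic heuristic, in its strong form, asserts that for some $\alpha>0$,
\begin{equation}\label{heuristic}
\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}=\E\{\varphi(A_u)\}+o\big(e^{-\alpha u^2-u^2/(2\sigma_T^2)}\big)\qquad\text{as }u\to\infty .
\end{equation}
It was established by Taylor, Takemura and Adler (2005) for fields of constant variance, and by Aza\"is and Wschebor (2008) for fields whose variance is maximal only at interior points. Kuriki, Takemura and Taylor (2021) treated nonconstant variance on closed manifolds, for fields with a finite Karhunen--Lo\`eve expansion.

For fields with stationary increments, (\ref{heuristic}) is the main theorem of Cheng and Xiao [(2016), Theorem 4.8]. There the variance may be maximal anywhere on $T$, including at boundary points where its gradient vanishes. Their proof follows Piterbarg (1996) and Aza\"is and Delmas (2002). It applies the Bonferroni inequality to the numbers of local maxima on the faces of $T$, and then estimates second moments by the two-point Rice formula. The hardest terms come from adjacent faces, where the two-point density is singular and the pairs of points must be split into several regions. The extension to general variance functions in Cheng (2023) follows the same plan.

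In this paper we prove the theorem of Cheng and Xiao without second moments and without comparing faces. Consider the Gaussian variables
\begin{equation}\label{idea}
Y=\tfrac12\{X(t)+X(s)\}+\beta\,\langle e,\nabla^2X(r)e\rangle ,
\end{equation}
where $t,s\in T$, the point $r$ lies between them, $e$ is a unit vector and $\beta\ge0$ is a regression coefficient. Their variances are all below $\sigma_T^2$: averaging achieves this when $t\ne s$, and the Hessian term achieves it when $t=s$. If they all stay below $u$, the Hessian of $X$ is negative definite between any two points of $A_u$. So $A_u$ is empty or convex, and $\varphi(A_u)$ is exactly the indicator of $\{\sup_TX\ge u\}$. On the remaining event, the error is at most twice the total number of critical points, and a reflection argument shows that this weight does not spoil the exponential rate.

Several ingredients come from earlier work. Bounding the error pathwise by a count of critical points, and then applying the Rice formula and the Borell--TIS inequality, is the method of Taylor, Takemura and Adler (2005); see also Aza\"is and Wschebor (2008). Their auxiliary fields depend on the critical point and are quotients that are singular on the diagonal, whereas (\ref{idea}) is one continuous field on a compact set. The two sources of variance reduction in (\ref{idea}) appear separately in the second-moment proofs [Piterbarg (1996); Cheng and Xiao (2016), Corollary 4.4 and Lemma 4.5]. That a high excursion looks like a concave cap is classical [Adler (1981), Chapter 6]. Cheng, He and Shi [(2026), Theorem 3.5] show that, given a high peak, the cluster around it is convex outside an exponentially small event. What we add is the field (\ref{idea}), which controls the whole excursion set at once, boundary included, together with the bound of Lemma \ref{lem:weight}.

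Section \ref{sec2} contains the hypotheses and the covariance identities. In Section \ref{sec3} we state the three standard results that we use and rederive the formula for $\E\{\varphi(A_u)\}$. Section \ref{sec4} proves (\ref{heuristic}) in Theorem \ref{thm:main}, and then the simplified expansion of Cheng and Xiao [(2016), Theorem 4.6] in Theorem \ref{thm:boundary}. Section \ref{sec5} discusses the exponent and rectangles containing the origin. No result of Cheng and Xiao (2016) is used in the proofs.

\section{Gaussian fields with stationary increments}\label{sec2}

\subsection{Hypotheses}

From now on $X$ is centered, has stationary increments and satisfies $X(0)=0$, and $T=\prod_{i=1}^N[a_i,b_i]$ with $a_i<b_i$. Subscripts denote partial derivatives. The variogram $\nu(t)=\Var X(t)$ is even, and
\begin{equation}\label{cov}
\E\{X(t)X(s)\}=\tfrac12\{\nu(t)+\nu(s)-\nu(t-s)\}.
\end{equation}
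Put $\La(t)=\frac12\nabla^2\nu(t)$ and $\La=\La(0)$. These are the matrices that Cheng and Xiao define through the spectral measure. We work under the following conditions.

\begin{itemize}
\item[(H1)] Almost surely $X\in C^2(T)$, and there are $L>0$ and $\eta\in(0,1]$ with $\E(X_{ij}(t)-X_{ij}(s))^2\le L\|t-s\|^{2\eta}$ for all $t,s\in T$ and all $i,j$.
\item[(H2)] $\La-\La(t)$ is nonsingular at each $t\in T$.
\item[(H3$'$)] The vector $(X(t),\nabla X(t),X_{ij}(t),\,i\le j)$ is nondegenerate at each $t\in T$.
\item[(H4)] $\nu(t-s)>0$ whenever $t,s\in T$ are distinct.
\end{itemize}

Cheng and Xiao assume (H1), (H2) and a condition (H3), namely that the vectors in (H3$'$) at any two distinct points of $T$ are jointly nondegenerate. Since (H3) implies both (H3$'$) and (H4), our setting includes theirs.

Stationarity of the increments carries (H1) to every translate of $T$, so we may take $X\in C^2(\R^N)$. The covariance (\ref{cov}) can then be differentiated twice in each variable, and hence $\nu\in C^4(\R^N)$.

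\subsection{Covariance identities}

\begin{lemma}\label{lem:cov}
Under \textup{(H1)}, the following hold for all $t,r\in\R^N$.
\begin{itemize}
\item[\textup{(i)}] $\Cov(\nabla X(t))=\La$, and $\nabla X(t)$ is independent of $\nabla^2X(t)$.
\item[\textup{(ii)}] $\E\{X_{ij}(t)X_{kl}(t)\}=-\frac12\nu_{ijkl}(0)$, which is symmetric in $i,j,k,l$ and does not depend on $t$.
\item[\textup{(iii)}] $\E\{X(t)\nabla^2X(r)\}=\La(r)-\La(t-r)$.
\item[\textup{(iv)}] $\La-\La(t)$ is nonnegative definite. Under \textup{(H2)} it is positive definite for $t\in T$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating (\ref{cov}) gives (iii), as well as
\begin{gather*}
\E\{X_i(t)X_j(s)\}=\tfrac12\nu_{ij}(t-s),\qquad \E\{X_i(t)X_{jk}(s)\}=-\tfrac12\nu_{ijk}(t-s),\\
\E\{X_{ij}(t)X_{kl}(s)\}=-\tfrac12\nu_{ijkl}(t-s).
\end{gather*}
Since $\nu$ is even, $\nu_{ijk}(0)=0$, and taking $s=t$ yields (i) and (ii). For (iv), note that $\Cov(\nabla X(t)-\nabla X(0))=2\{\La-\La(t)\}$.
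\end{proof}

\section{The mean Euler characteristic}\label{sec3}

\subsection{Notation and standard results}

The rectangle $T$ is the disjoint union of its relatively open faces, and $\partial_kT$ denotes the set of those of dimension $k$. On a face $J\in\partial_kT$, the coordinates in a set $\sigma(J)$ of size $k$ vary. Each other coordinate $t_j$ equals either $b_j$ or $a_j$, and we set $\ep_j^*=1$ or $\ep_j^*=-1$ accordingly. We write $\nabla X_{|J}$, $\nabla^2X_{|J}$, $\La_J$ and $\La_J(t)$ for the subvector and submatrices indexed by $\sigma(J)$, and $|B|$ for the determinant of a nonnegative definite matrix $B$.

A point $t\in J$ is \emph{critical} if $\nabla X_{|J}(t)=0$, and its \emph{index} is the number of negative eigenvalues of $\nabla^2X_{|J}(t)$. Every vertex is critical, with index $0$. Let $\cN$ be the total number of critical points in $T$, at all levels. A critical point $t\in J$ is \emph{outward} if $(X_j(t))_{j\notin\sigma(J)}$ lies in the orthant
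\[
E(J)=\{(y_j)_{j\notin\sigma(J)}:\ \ep_j^*y_j\ge0\text{ for all }j\notin\sigma(J)\}.
\]
Thus $t\in T$ is an outward critical point if and only if
\begin{equation}\label{outward}
\langle\nabla X(t),s-t\rangle\le0\qquad\text{for all }s\in T .
\end{equation}
Let $\wt\mu_i(J)$ count the critical points of index $i$ in $J\cap A_u$, and let $\mu_i(J)$ count the outward ones among them. For $J\in\partial_kT$, put $M_u(J)=\wt\mu_k(J)$ and $M_u^E(J)=\mu_k(J)$.

We use three standard results. In the first two, (H1) and (H3$'$) are assumed.

\medskip\noindent\textbf{Morse formula} [Adler and Taylor (2007), Corollaries 9.3.5 and 11.3.2]. For each fixed $u$, almost surely the critical points are finite in number, $\nabla^2X_{|J}$ is nonsingular at those lying in $J$, and
\begin{equation}\label{morse}
\varphi(A_u)=\sum_{k=0}^N\sum_{J\in\partial_kT}\sum_{i=0}^k(-1)^{k-i}\mu_i(J).
\end{equation}
(That $u$ is almost surely not a critical value is Bulinskaya's lemma [Aza\"is and Wschebor (2008), Lemma 1].)

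\medskip\noindent\textbf{Weighted Rice formula} [Aza\"is and Wschebor (2008), Theorem 2; (2009), Theorem 6.4]. For $J\in\partial_kT$ with $k\ge1$ and $t\in J$, define
\[
X^t(s)=X(s)-\E\{X(s)\mid\nabla X_{|J}(t)\},\qquad s\in T.
\]
This field is independent of $\nabla X_{|J}(t)$ and has the law of $X$ given $\nabla X_{|J}(t)=0$. By Lemma \ref{lem:cov}(i), $\nabla^2X^t(t)=\nabla^2X(t)$, and the density of $\nabla X_{|J}(t)$ at $0$ is $p_J=(2\pi)^{-k/2}|\La_J|^{-1/2}$. The formula states that, for bounded Borel $g$ on $J\times C^2(T)$,
\begin{equation}\label{rice}
\E\Big\{\sum_{t\in J:\,\nabla X_{|J}(t)=0}g(t,X)\Big\}=p_J\int_J\E\big\{|\det\nabla^2X_{|J}(t)|\;g(t,X^t)\big\}\,dt .
\end{equation}
The references give it for compact subsets of $J$ and bounded continuous functions of $t$ and the field $(X,\nabla X,\nabla^2X)$. The form above follows because both sides are integrals of $g$ against finite Borel measures.

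\medskip\noindent\textbf{Borell--TIS inequality} [Adler and Taylor (2007), Theorem 2.1.1]. If $S$ is the maximum of a continuous centered Gaussian field on a compact metric space, with maximal variance $\rho^2>0$, then $\E S<\infty$ and
\begin{equation}\label{borell}
\P\{S\ge u\}\le e^{-(u-\E S)^2/(2\rho^2)}\qquad\text{for }u>\E S .
\end{equation}

\subsection{Computing the mean}

This subsection identifies the main term and plays no part in the error estimate. Let $H_k(x)=(-1)^ke^{x^2/2}\frac{d^k}{dx^k}e^{-x^2/2}$, and let $\Psi$ be the standard normal tail function. The cancellation used in the next proof is that of Adler and Taylor [(2007), Section 11.6].

\begin{lemma}\label{lem:det}
Assume \textup{(H1)} and \textup{(H3$'$)}, and let $t\in J\in\partial_kT$ with $k\ge1$. Let $D$ be any subvector of $\nabla X(t)$, and put $\xi=X(t)-\E\{X(t)\mid D\}$ and $\tau^2=\Var\xi$. Then
\[
(-1)^k\,\E\{\det\nabla^2X_{|J}(t)\mid X(t),D\}=\frac{|\La_J-\La_J(t)|}{\tau^k}\,H_k\Big(\frac\xi\tau\Big).
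\]
\end{lemma}

\begin{proof}
Write $G=\nabla^2X_{|J}(t)$, $B=\La_J-\La_J(t)$ and $Z=\xi/\tau$. By Lemma \ref{lem:cov}, $D$ is independent of $(Z,G)$ and $\E\{ZG\}=-B/\tau$. In particular, the conditional expectation in question equals $\E\{\det G\mid Z\}$.

Every minor of $G$ of order $m\ge1$ has mean zero. Indeed, by Wick's formula, the mean of the minor with rows $i_1,\dots,i_m$ and columns $j_1,\dots,j_m$ is the sum, over all pairings of $\{1,\dots,m\}$, of
\[
\sum_\pi\sgn(\pi)\prod_{\text{pairs }\{a,b\}}\E\{G_{i_aj_{\pi(a)}}G_{i_bj_{\pi(b)}}\},
\]
where $\pi$ runs over the permutations of $\{1,\dots,m\}$. Exchanging $\pi(a)$ and $\pi(b)$ for one fixed pair reverses the sign and, by Lemma \ref{lem:cov}(ii), preserves the product. So each such sum vanishes. It follows that $\E\det(A+G)=\det A$ for every deterministic matrix $A$.

For $x\in\R$, the density $e^{xZ-x^2/2}$ shifts $G$ by $-xB/\tau$ and $Z$ by $x$. Hence
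\[
\E\{e^{xZ-x^2/2}\det G\}=\E\det(G-xB/\tau)=(-x/\tau)^k|B|,\qquad \E\{e^{xZ-x^2/2}H_k(Z)\}=x^k .
\]
The lemma follows, since the variables $e^{xZ}$ span a dense subspace of the square-integrable functions of $Z$.
\end{proof}

Let $\gamma_t^2=\Var(X(t)\mid\nabla X(t))$ and, for $t\in J$, let $\theta_t^2=\Var(X(t)\mid\nabla X_{|J}(t))$. Let $C_j(t)$ be the $(1,j+1)$ entry of the inverse of $\Cov(X(t),\nabla X(t))$. Let $p_t(x,y)$ be the density of $(X(t),(X_j(t))_{j\notin\sigma(J)})$ given $\nabla X_{|J}(t)=0$. Finally, let $\wt\varphi_u$ be the right-hand side of (\ref{morse}) with $\wt\mu_i$ in place of $\mu_i$. The following formulas are Theorem 3.2 and, after summation over the faces, Lemma 3.1 of Cheng and Xiao (2016).

\begin{theorem}\label{thm:mec}
Under \textup{(H1)} and \textup{(H3$'$)},
\begin{equation}\label{mec}
\begin{split}
\E\{\varphi(A_u)\}={}&\sum_{\{t\}\in\partial_0T}\P\{X(t)\ge u,\ \nabla X(t)\in E(\{t\})\}\\
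&+\sum_{k=1}^N\sum_{J\in\partial_kT}p_J\int_Jdt\int_u^\infty dx\int_{E(J)}dy\;\frac{|\La_J-\La_J(t)|}{\gamma_t^k}\\
&\qquad\qquad\times H_k\Big(\frac x{\gamma_t}+\gamma_t\sum_{j\notin\sigma(J)}C_j(t)y_j\Big)\,p_t(x,y),
\end{split}
\end{equation}
where the variable $y$ is absent when $k=N$, and
\begin{equation}\label{mec2}
\begin{split}
\E\{\wt\varphi_u\}={}&\sum_{\{t\}\in\partial_0T}\Psi\Big(\frac u{\sqrt{\nu(t)}}\Big)\\
&+\sum_{k=1}^N\sum_{J\in\partial_kT}\frac{p_J}{\sqrt{2\pi}}\int_J\frac{|\La_J-\La_J(t)|}{\theta_t^k}\,H_{k-1}\Big(\frac u{\theta_t}\Big)e^{-u^2/(2\theta_t^2)}\,dt .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
The vertex terms are immediate. At a critical point of index $i$ in $J\in\partial_kT$ with $k\ge1$, we have $(-1)^i=\sgn\det\nabla^2X_{|J}(t)$. So by (\ref{rice}), the face $J$ contributes
\[
p_J\int_J\E\Big\{(-1)^k\det\nabla^2X_{|J}(t)\,\one_{\{X(t)\ge u,\ (X_j(t))_{j\notin\sigma(J)}\in E(J)\}}\,\Big|\,\nabla X_{|J}(t)=0\Big\}\,dt
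\]
to the mean of (\ref{morse}). Apply Lemma \ref{lem:det} with $D=\nabla X(t)$. In this case $\tau=\gamma_t$ and, by Gaussian regression, $\xi=X(t)+\gamma_t^2\sum_{j=1}^NC_j(t)X_j(t)$. This gives (\ref{mec}).

For $\wt\varphi_u$ the constraint involving $E(J)$ is absent. Take $D=\nabla X_{|J}(t)$, so that $\tau=\theta_t$ and $\xi=X(t)$ when $D=0$. The identity $\int_v^\infty H_k(x)e^{-x^2/2}\,dx=H_{k-1}(v)e^{-v^2/2}$ then gives (\ref{mec2}).
\end{proof}

\section{Excursion probability}\label{sec4}

Conditions (H1), (H2), (H3$'$) and (H4) are in force throughout this section.

\subsection{An auxiliary field}

Write $x^-=\max(-x,0)$. For centered jointly Gaussian variables $U$ and $V$ with $\Var V>0$, set
\begin{equation}\label{regress}
\beta=\frac{(\E\{UV\})^-}{\Var V}\ge0,\qquad\text{so that}\qquad \Var(U+\beta V)=\Var U-\frac{[(\E\{UV\})^-]^2}{\Var V}.
\end{equation}
Let $[t,s]$ denote the segment joining $t$ and $s$, and let
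\[
K=\{(t,s,r,e):\ t,s\in T,\ r\in[t,s],\ e\in\R^N,\ \|e\|=1\},
\]
which is compact. For $(t,s,r,e)\in K$, define
\[
U=\tfrac12\{X(t)+X(s)\},\qquad V=\langle e,\nabla^2X(r)e\rangle,\qquad Y=U+\beta V,
\]
with $\beta=\beta(t,s,r,e)$ given by (\ref{regress}). By (H3$'$) we have $\Var V>0$, so $\beta$ is a continuous deterministic function and $Y$ is a continuous centered Gaussian field on $K$. Put
\begin{equation}\label{defS}
S=S(X)=\max_KY,\qquad \rho^2=\max_K\Var Y .
\end{equation}
Since $Y$ is linear in $X$, the functional $S$ is convex and continuous on $C^2(T)$.

\begin{lemma}\label{lem:var}
We have $0<\rho<\sigma_T$.
\end{lemma}

\begin{proof}
If $t\ne s$, then by (\ref{regress}) and (H4),
\[
\Var Y\le\Var U=\tfrac12\{\nu(t)+\nu(s)\}-\tfrac14\nu(t-s)<\sigma_T^2 .
\]
If $t=s$, then $r=t$, and $\E\{UV\}=-\langle e,(\La-\La(t))e\rangle<0$ by Lemma \ref{lem:cov}(iii) and (iv). Hence $\Var Y<\nu(t)\le\sigma_T^2$ by (\ref{regress}), while $\Var Y>0$ by (H3$'$). The continuous function $\Var Y$ attains its maximum on $K$, which proves the lemma.
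\end{proof}

\begin{lemma}\label{lem:convex}
Almost surely on the event $\{S<u\}$, the set $A_u$ is convex (possibly empty) and
\begin{equation}\label{agree}
\varphi(A_u)=\sum_{k=0}^N\sum_{J\in\partial_kT}M_u^E(J)=\one_{\{\sup_TX\ge u\}} .
\end{equation}
\end{lemma}

\begin{proof}
If $A_u$ is empty, all three quantities vanish. Otherwise let $t,s\in A_u$, possibly equal. For every $r\in[t,s]$ and every unit vector $e$, we have $U\ge u>U+\beta V$, and therefore $V<0$. Thus $\nabla^2X$ is negative definite along $[t,s]$. In particular $X$ is concave on this segment, so $[t,s]\subset A_u$.

A maximizer of $X$ over $T$ lies in $A_u$ and satisfies (\ref{outward}). Conversely, suppose that $t\in A_u$ satisfies (\ref{outward}), and let $s\in A_u\setminus\{t\}$. By Taylor's formula, for some $r\in[t,s]$,
\[
X(s)-X(t)=\langle\nabla X(t),s-t\rangle+\tfrac12\langle s-t,\nabla^2X(r)(s-t)\rangle<0,
\]
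so $t$ is the unique maximizer. Hence $A_u$ contains exactly one outward critical point. Its Hessian is negative definite, so its index is the dimension of its face. By (\ref{morse}), all three quantities equal $1$.
\end{proof}

\subsection{Estimating the error}

The next lemma shows that weighting by $\cN$ does not slow the exponential decay of $\P\{S\ge u\}$. The reflection in its proof is the one behind L\'evy's inequality for symmetric random variables.

\begin{lemma}\label{lem:weight}
For every $q>1$ there is a finite constant $c_q$ such that, for every continuous convex function $\Phi:C^2(T)\to\R$ and every $u\in\R$,
\[
\E\{\cN\,\one_{\{\Phi(X)\ge u\}}\}\le c_q\,\P\{\Phi(X)\ge u\}^{1/q}.
\]
\end{lemma}

\begin{proof}
Write $P=\P\{\Phi(X)\ge u\}$. The vertices contribute $2^NP\le2^NP^{1/q}$.

Let $t\in J\in\partial_kT$ with $k\ge1$. The field $R=X-X^t$ is symmetric and independent of $X^t$, so $X'=X^t-R$ has the same law as $X$. Since $X^t=\frac12(X+X')$, convexity gives $\Phi(X^t)\le\max\{\Phi(X),\Phi(X')\}$, and hence
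\[
\P\{\Phi(X^t)\ge u\}\le2P .
\]
Apply (\ref{rice}) with $g(t,f)=\one_{\{\Phi(f)\ge u\}}$, followed by H\"older's inequality with $1/q+1/q'=1$. The critical points in $J$ contribute at most
\[
(2P)^{1/q}\,p_J\int_J\big(\E|\det\nabla^2X_{|J}(t)|^{q'}\big)^{1/q'}\,dt .
\]
The integrand is finite, because the determinant is a polynomial in Gaussian variables, and it is constant by Lemma \ref{lem:cov}(ii). Summing over the faces completes the proof.
\end{proof}

\subsection{Main results}

The following theorem contains Theorem 4.8 of Cheng and Xiao (2016).

\begin{theorem}\label{thm:main}
Let $X$ be a centered Gaussian field with stationary increments and $X(0)=0$ that satisfies \textup{(H1)}, \textup{(H2)}, \textup{(H3$'$)} and \textup{(H4)}. Define $\rho$ by \textup{(\ref{defS})}. Then $\rho<\sigma_T$, and whenever
\[
0<\alpha<\frac1{2\rho^2}-\frac1{2\sigma_T^2},
\]
we have, as $u\to\infty$,
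\begin{align*}
\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}
&=\sum_{k=0}^N\sum_{J\in\partial_kT}\E\{M_u^E(J)\}+o\big(e^{-\alpha u^2-u^2/(2\sigma_T^2)}\big)\\
&=\E\{\varphi(A_u)\}+o\big(e^{-\alpha u^2-u^2/(2\sigma_T^2)}\big),
\end{align*}
where $\E\{\varphi(A_u)\}$ is given by \textup{(\ref{mec})}.
\end{theorem}

\begin{proof}
The inequality $\rho<\sigma_T$ is Lemma \ref{lem:var}. By (\ref{morse}) and because $\cN\ge1$, each of the three quantities in (\ref{agree}) is at most $\cN$ in absolute value. By Lemma \ref{lem:convex} they coincide on $\{S<u\}$. So by Lemma \ref{lem:weight} and (\ref{borell}), any two of their expectations differ by at most
\[
2\,\E\{\cN\,\one_{\{S\ge u\}}\}\le2c_q\exp\Big\{-\frac{(u-\E S)^2}{2q\rho^2}\Big\}\qquad\text{for }u>\E S .
\]
It remains to choose $q>1$ so that $1/(2q\rho^2)>\alpha+1/(2\sigma_T^2)$.
\end{proof}

When the variance has nonzero normal derivatives at its boundary maxima, the outward constraints can be dropped. This is Theorem 4.6 of Cheng and Xiao (2016), and it follows by enlarging the index set of $Y$.

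\begin{theorem}\label{thm:boundary}
In the setting of Theorem \ref{thm:main}, suppose that for every face $J$,
\begin{equation}\label{bdry}
\nu_j(t)\ne0\qquad\text{whenever }t\in J,\ \nu(t)=\sigma_T^2\text{ and }j\notin\sigma(J).
\end{equation}
Then for some $\alpha>0$, as $u\to\infty$,
\begin{align*}
\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}
&=\sum_{k=0}^N\sum_{J\in\partial_kT}\E\{M_u(J)\}+o\big(e^{-\alpha u^2-u^2/(2\sigma_T^2)}\big)\\
&=\E\{\wt\varphi_u\}+o\big(e^{-\alpha u^2-u^2/(2\sigma_T^2)}\big),
\end{align*}
where $\E\{\wt\varphi_u\}$ is given by \textup{(\ref{mec2})}.
\end{theorem}

\begin{proof}
Let $F$ be one of the $2N$ closed sides of $T$. It is obtained by fixing one coordinate $t_j$, and has a sign $\ep_j^*$. For $t\in F$, apply (\ref{regress}) with $U=X(t)$ and $V=-\ep_j^*X_j(t)$, and put $Y_F(t)=U+\beta V$. Here $\E\{UV\}=-\frac12\ep_j^*\nu_j(t)$. If $\nu(t)=\sigma_T^2$, then $\ep_j^*\nu_j(t)\ge0$ by maximality, and (\ref{bdry}) excludes equality. Therefore $\Var Y_F<\sigma_T^2$ on the whole compact set $F$.

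The fields $Y$ and $Y_F$ together form a continuous centered Gaussian field on the disjoint union of $K$ and the sides. Its maximal variance is below $\sigma_T^2$, and its maximum $S'\ge S$ is a continuous convex function of $X$. On $\{S'<u\}$, every $t\in A_u\cap F$ satisfies $U\ge u>U+\beta V$, so that $\ep_j^*X_j(t)>0$. Thus all critical points in $A_u$ are outward, and Lemma \ref{lem:convex} gives
\[
\wt\varphi_u=\sum_{k=0}^N\sum_{J\in\partial_kT}M_u(J)=\one_{\{\sup_TX\ge u\}}\qquad\text{on }\{S'<u\}.
\]
These quantities are again bounded by $\cN$ in absolute value, and we conclude as in Theorem \ref{thm:main}, with $S'$ in place of $S$.
\end{proof}

\section{Further remarks}\label{sec5}

\begin{remark}[The exponent]
The proof of Cheng and Xiao gives no value for $\alpha$, as they note in their Remark 4.7. Here $\rho$ can be read off from the variogram. With $x^+=\max(x,0)$ and $\kappa(e)=-\frac12\sum_{i,j,k,l}\nu_{ijkl}(0)e_ie_je_ke_l$, Lemma \ref{lem:cov} and (\ref{regress}) give
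\[
\rho^2=\max_{(t,s,r,e)\in K}\bigg\{\frac{\nu(t)+\nu(s)}2-\frac{\nu(t-s)}4-\frac{\big[\langle e,(\La(t-r)+\La(s-r)-2\La(r))e\rangle^+\big]^2}{4\kappa(e)}\bigg\}.
\]
We do not claim that the resulting exponent is optimal. Since $\P\{\sup_TX\ge u\}\ge\Psi(u/\sigma_T)$ and the range of $\alpha$ in Theorem \ref{thm:main} is open, the relative error is $o(e^{-\alpha u^2})$ for the same values of $\alpha$.
\end{remark}

\begin{remark}[Rectangles containing the origin]
Conditions (H2) and (H3$'$) fail at $t=0$. If $0\in T$ and they hold on $T\setminus\{0\}$, the theorems remain true for $u>0$, with the convention $\Psi(u/0)=0$; compare Cheng and Xiao [(2016), Remark 5.1]. Indeed, the Morse property and (\ref{rice}) require nondegeneracy only of $(\nabla X(t),\nabla^2X(t))$, whose law does not depend on $t$. The level $u$ is almost surely not a critical value, by Bulinskaya's lemma on compact subsets of $T\setminus\{0\}$ and because $X(0)\ne u$. Lemma \ref{lem:det} is needed only for almost every $t$ in each face. Finally, the only new case in Lemma \ref{lem:var} is $t=s=0$, where $Y=0$.
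\end{remark}

\begin{remark}[Scope]
The argument uses the convexity of $T$ and the positive definiteness of the whole matrix $-\E\{X(t)\nabla^2X(t)\}$, which (H2) supplies. It therefore does not replace the proofs for curved parameter sets in Taylor, Takemura and Adler (2005). Nor does it give the full theorem of Cheng (2023), where definiteness is assumed only for a submatrix.
\end{remark}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item Adler, R. J. (1981). \emph{The Geometry of Random Fields}. Wiley, Chichester.
\item Adler, R. J. and Taylor, J. E. (2007). \emph{Random Fields and Geometry}. Springer, New York.
\item Aza\"is, J.-M. and Delmas, C. (2002). Asymptotic expansions for the distribution of the maximum of Gaussian random fields. \emph{Extremes} \textbf{5} 181--212.
\item Aza\"is, J.-M. and Wschebor, M. (2008). A general expression for the distribution of the maximum of a Gaussian field and the approximation of the tail. \emph{Stochastic Process. Appl.} \textbf{118} 1190--1218. Results are numbered as in arXiv:math/0607041.
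\item Aza\"is, J.-M. and Wschebor, M. (2009). \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, Hoboken, NJ.
\item Cheng, D. (2023). The expected Euler characteristic approximation to excursion probabilities of smooth Gaussian random fields with general variance functions. arXiv:2309.05627.
\item Cheng, D., He, Z. and Shi, H. (2026). Distributions for the extent and mass of high excursion clusters of smooth Gaussian random fields. arXiv:2612.00704.
\item Cheng, D. and Xiao, Y. (2016). The mean Euler characteristic and excursion probability of Gaussian random fields with stationary increments. \emph{Ann. Appl. Probab.} \textbf{26} 722--759. arXiv:1211.6693.
\item Kuriki, S., Takemura, A. and Taylor, J. E. (2021). The volume-of-tube method for Gaussian random fields with inhomogeneous variance. arXiv:2108.02118.
\item Piterbarg, V. I. (1996). Rice's method for large excursions of Gaussian random fields. Technical Report 478, Center for Stochastic Processes, Univ. North Carolina.
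\item Taylor, J., Takemura, A. and Adler, R. J. (2005). Validity of the expected Euler characteristic heuristic. \emph{Ann. Probab.} \textbf{33} 1362--1396.
\end{list}

\end{document}
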